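\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage{enumitem,booktabs,geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{dfs}[thm]{Definitions}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\sets}{\mathbf{Sets}}
\newcommand{\Tmod}{\T\text{-}\mathbf{Mod}(\sets)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{im}}
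\newcommand{\class}[1]{\llbracket\,#1\,\rrbracket}
\newcommand{\form}[2]{\{\,\vec{#1}:#2\,\}}
\newcommand{\tr}[2]{[#1\mapsto #2]}

\title{A short proof of the classification of representing topological groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A groupoid can be given topologies making it an open topological groupoid whose sheaves classify a geometric theory exactly when it carries a conservative family of models that eliminates parameters. This theorem is due to Wrigley. We give a short and elementary proof, for arbitrary geometric theories and arbitrary small groupoids. Both implications rest on one identity, which compares the orbit of a local section with the targets of the arrows carrying it to another section. Beyond the definitions, we use only basic facts about syntactic sites and toposes of sheaves.
\end{abstract}

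\tableofcontents

\section{Introduction}

\paragraph{Recovering a theory from a groupoid.}
The theory of an infinite set with decidable equality can be recovered from the symmetric group on $\mathbb{N}$: the continuous actions of this group form its classifying topos. For most theories one model is not enough, and the group has to be replaced by a groupoid. An open topological groupoid $\X$ is said to \emph{represent} a geometric theory $\T$ when its topos of equivariant sheaves $\Sh(\X)$ is equivalent to the classifying topos $\E_\T$.

Wrigley \cite[Theorem 3.8]{W} determined which groupoids admit representing topologies. Their objects must give enough models to detect provability, and their arrows must \emph{eliminate parameters}: a set defined with parameters, once closed under the arrows, must be definable without them.

\paragraph{Our contribution.}
We give a simpler proof of this result, stated below as Theorem~\ref{thm:main}. For local sections $\sigma,\tau$ of an \'etale space on which the groupoid acts, write $\tr{\sigma}{\tau}$ for the set of arrows carrying $\sigma$ to $\tau$. With $t$ the target map and a bar denoting the orbit, we have
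\[
t\bigl(\tr{\sigma}{\tau}\bigr)=\tau^{-1}\bigl(\,\overline{\im\sigma}\,\bigr).
\]
Read in one direction, this says that an open groupoid has open orbits, and so a representing groupoid eliminates parameters. Read in the other, it says that elimination of parameters makes the groupoid open. It also supplies the maps showing that the definable sheaves generate. We obtain the graph of each such map as an orbit, so that its continuity and equivariance need no verification.

\paragraph{Review of the previous literature.}
Joyal and Tierney \cite{JT} represented every topos by a localic groupoid, and Butz and Moerdijk \cite{BM} represented every topos with enough points by a topological one. Logical forms of the second result were given by Awodey and Forssell \cite{AF,Fthesis,F}, and the case of groups was studied by Caramello \cite{Cgal}.

The only proof of Theorem~\ref{thm:main} in full generality that we know is the original one \cite[\S\S4--7]{W}. The table compares it with ours.
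\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{0.24\textwidth}p{0.42\textwidth}p{0.26\textwidth}@{}}
\toprule
& In \cite{W} & Here\\
\midrule
\emph{Framework} & a topos of discontinuous actions, a pushout of toposes, and factoring topologies & not needed\\
\emph{Continuity of actions} & cited from \cite{Fthesis} & Lemma~\ref{lem:transport}\ref{it:cts}\\
\emph{Openness} & a calculation with formulae & Lemma~\ref{lem:transport}\ref{it:open}\\
\emph{Generation} & maps built by hand, with continuity and equivariance cited from \cite{Fthesis} & an orbit is a graph\\
\emph{The equivalence} & a cited criterion for a localic morphism to be an inclusion, and the surjection--inclusion factorisation & comparison of sites\\
\bottomrule
\end{tabular}
\end{center}

Two other arguments are close to ours, although neither proves Theorem~\ref{thm:main}. Forssell \cite[\S\S2--3]{F} treats the groupoid of all indexed models, using a reindexing lemma particular to that groupoid together with Moerdijk's site. Chen \cite[Theorem 8.4]{Chen}, extending \cite{Chen0}, treats countable theories and the groupoid of all isomorphisms between the fibres of a second-countable \'etale structure. His hypothesis of `$\Sigma_1$ saturations' is the counterpart of elimination of parameters in that setting.

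We borrow freely from these works. Our topologies are the logical topologies of \cite{BM,AF,F}. The formulae showing that the groupoid operations are continuous are those of \cite[\S2.2]{F}, and the plan of embedding the syntactic category as a generating subcategory is that of \cite[\S3.2]{F} (see also the treatment of universal models in \cite{TST}). The open set of arrows fixing a section goes back to Moerdijk \cite[\S6]{M}. Working with arbitrary sections, and with neighbourhoods of the form $\tr{\sigma}{\sigma}$, follows Chen \cite{Chen}. Taking sections as parameters is Wrigley's idea \cite[Proposition 5.4]{W}. What we add is the reduction of the whole theorem to Lemma~\ref{lem:transport} and a few direct consequences of it.

\paragraph{Overview.}
\begin{enumerate}[label=(\arabic*)]
\item Section~\ref{sec:prelim} lists all the results that we assume.
\item Section~\ref{sec:statement} gives the definitions and the statement of the theorem.
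\item Section~\ref{sec:transport} proves the lemma on the sets $\tr{\sigma}{\tau}$, and Section~\ref{sec:proof} deduces the theorem.
\item Section~\ref{sec:app} identifies our topologies with the logical ones and recovers the theorem of Butz and Moerdijk.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Toposes are Grothendieck toposes, and formulae are geometric. Signatures may have any number of sorts and may contain function symbols. Sorts may be interpreted by empty sets. Contexts and tuples are finite and may be empty.

\subsection{Classifying toposes}

We use the standard construction of $\E_\T$ \cite[\S\S D1.4, D3.1]{elephant}. The \emph{syntactic category} $\C_\T$ has as objects the formulae in context $\form{x}{\phi}$. An arrow $\form{x}{\phi}\to\form{y}{\psi}$ is a formula $\theta(\vec x,\vec y)$, taken up to provable equivalence, for which $\T$ proves
\begin{equation}\label{eq:functional}
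\theta\vdash_{\vec x,\vec y}\phi\land\psi,\qquad
\phi\vdash_{\vec x}\exists\vec y\,\theta,\qquad
\theta\land\theta[\vec z/\vec y]\vdash_{\vec x,\vec y,\vec z}\vec y=\vec z.
\end{equation}
Arrows compose as relations. A family $\theta_i\colon\{\,\vec x_i:\phi_i\,\}\to\form{y}{\psi}$ \emph{covers} when $\T$ proves
\begin{equation}\label{eq:cover}
\psi\vdash_{\vec y}\bigvee_i\exists\vec x_i\,\theta_i.
\end{equation}
This site is essentially small and subcanonical, and $\E_\T$ is its topos of sheaves. The \emph{universal model} in $\E_\T$ interprets each formula by the corresponding representable sheaf. It has two familiar properties.
\begin{enumerate}[label=(U\arabic*),ref=(U\arabic*)]
\item\label{U1} It satisfies exactly the sequents provable in $\T$.
\item\label{U2} Every subobject of a finite product of its sorts is the interpretation of a formula.
\end{enumerate}
For \ref{U2}, such a subobject is a closed sieve on some $\form{x}{\top}$, and this sieve is generated by the disjunction of the images of its members.

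We also use the following form of Giraud's comparison theorem.

\begin{thm}[Appendix, Corollary 4.1 \cite{SGL}]\label{thm:giraud}
Let $\C$ be an essentially small full subcategory of a topos $\mathcal F$ whose objects generate $\mathcal F$. The sieves in $\C$ that are jointly epimorphic in $\mathcal F$ form a Grothendieck topology $J$, and $\mathcal F\simeq\Sh(\C,J)$.
\end{thm}

\subsection{Equivariant sheaves}

An \emph{\'etale space} over $X_0$ is a local homeomorphism $Y\to X_0$. By a \emph{section} we always mean a continuous section $\sigma$ defined on an open set $\dom\sigma\subseteq X_0$. The images $\im\sigma$ form a basis for $Y$, and $W\subseteq Y$ is open if and only if every $\sigma^{-1}(W)$ is open. Two sections agree on an open set. A continuous bijection over $X_0$ between \'etale spaces is a homeomorphism.

Let $\X=(X_1\rightrightarrows X_0)$ be a groupoid, with source and target maps $s$ and $t$. An \emph{action} of $\X$ on a set $Y$ over $X_0$ assigns functorially to each $\alpha\colon M\to N$ a map $y\mapsto\alpha\cdot y$ from the fibre over $M$ to the fibre over $N$. The \emph{orbit} of $W\subseteq Y$ is
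\[
\overline W=\{\,\alpha\cdot y\mid y\in W\text{ lies over }s\alpha\,\},
\]
and $W$ is \emph{stable} if $W=\overline W$. Taking orbits commutes with unions.

A \emph{topological groupoid} has topologies on $X_0$ and $X_1$ for which source, target, identities, inversion and composition are continuous. It is \emph{open} if $t$, or equivalently $s$, is an open map. A \emph{sheaf} on it is an \'etale space $Y$ over $X_0$ with a continuous action $X_1\times_{X_0}Y\to Y$. Morphisms of sheaves are the continuous equivariant maps over $X_0$.

The resulting category $\Sh(\X)$ is a topos, and the forgetful functors to $\Sh(X_0)$ and to $\sets^\X$ are conservative inverse image functors (see \cite{M} and \cite[\S3.1]{F}). Thus products are fibre products over $X_0$, formulae are interpreted fibre by fibre, and a family is jointly epimorphic exactly when it is jointly surjective. The subobjects of a sheaf, or \emph{subsheaves}, are its stable open subsets, and an injective morphism is an isomorphism onto a subsheaf.

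\section{The classification theorem}\label{sec:statement}

The definitions in this section are those of \cite[\S3]{W}. Let $\T$ be a geometric theory, $\X$ a small groupoid and $p\colon\X\to\Tmod$ a functor. We write $M$ both for an object of $\X$ and for the model $p(M)$.

\subsection{Indexed structures and definables}

\begin{df}
An \emph{indexing} of $(\X,p)$ consists of a set $\K_A$ of \emph{parameters} for each sort $A$ and, for each $M\in X_0$, a partial surjection $a\mapsto a^M$ from $\K_A$ onto the interpretation of $A$ in $M$. The arrows of $\X$ need not respect the indexing.
\end{df}

For a context $\vec x$, let $D_{\vec x}$ be the set of pairs $\langle\vec n,M\rangle$ in which $M\in X_0$ and $\vec n$ is a tuple in $M$ with the sorts of $\vec x$. It lies over $X_0$, and $\X$ acts on it through $p$. For the empty context we have $D_\emptyset=X_0$.

\begin{df}
Given a formula $\psi(\vec x,\vec y)$ and a tuple of parameters $\vec a$ with the sorts of $\vec y$, the subset
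\[
\class{\vec x,\vec a:\psi}=\{\,\langle\vec n,M\rangle\in D_{\vec x}\mid \vec a^{\,M}\text{ is defined and }M\vDash\psi(\vec n,\vec a^{\,M})\,\}
\]
is a \emph{definable with parameters}. When $\vec a$ is empty we write $\class{\vec x:\psi}$ and call it a \emph{definable}. Definables are stable.
\end{df}

\subsection{Statement of the classification theorem}

\begin{dfs}\leavevmode
\begin{enumerate}
\item The pair $(\X,p)$ is \emph{conservative} if $\T$ proves every sequent that holds in all $M\in X_0$.
\item An indexing of $(\X,p)$ \emph{eliminates parameters} if the orbit of every definable with parameters is a definable.
\end{enumerate}
\end{dfs}

\begin{thm}[Theorem 3.8 \cite{W}]\label{thm:main}
For a geometric theory $\T$ and a small groupoid $\X$, these conditions are equivalent.
\begin{enumerate}
\item\label{main:top} For some topologies on $X_0$ and $X_1$, the groupoid $\X$ is an open topological groupoid and $\Sh(\X)\simeq\E_\T$.
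\item\label{main:log} For some functor $p\colon\X\to\Tmod$, the pair $(\X,p)$ is conservative and has an indexing that eliminates parameters.
\end{enumerate}
\end{thm}

\section{Transporters}\label{sec:transport}

Let $\X$ be a groupoid with topologies on $X_0$ and $X_1$ for which $s$ is continuous. Let $Y$ be an \'etale space over $X_0$ with an action of $\X$, not assumed to be continuous.

\begin{df}
The \emph{transporter} from a section $\sigma$ of $Y$ to a section $\tau$ of $Y$ is
\[
\tr{\sigma}{\tau}=\{\,\alpha\in X_1\mid s\alpha\in\dom\sigma,\ t\alpha\in\dom\tau,\ \alpha\cdot\sigma(s\alpha)=\tau(t\alpha)\,\}.
\]
This set does not depend on the topology of $X_1$.
\end{df}

\begin{lem}\label{lem:transport}\leavevmode
\begin{enumerate}
\item\label{it:cts} The action on $Y$ is continuous if and only if every transporter of $Y$ is open.
\item\label{it:open} Every open subset of $Y$ has an open orbit if and only if $t$ sends every transporter of $Y$ to an open set.
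\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:cts} The open sets $X_1\times_{X_0}\im\sigma$ cover $X_1\times_{X_0}Y$, and each projects homeomorphically onto the open set $s^{-1}(\dom\sigma)$. There the action becomes the map $\alpha\mapsto\alpha\cdot\sigma(s\alpha)$. The preimage of the basic open $\im\tau$ under this map is $\tr{\sigma}{\tau}$.

\ref{it:open} An object $N$ is the target of an arrow in $\tr{\sigma}{\tau}$ exactly when $\tau(N)$ is defined and lies in the orbit of $\im\sigma$. That is,
\[
t\bigl(\tr{\sigma}{\tau}\bigr)=\tau^{-1}\bigl(\,\overline{\im\sigma}\,\bigr).
\]
So $\overline{\im\sigma}$ is open if and only if $t(\tr{\sigma}{\tau})$ is open for every $\tau$. Every open subset of $Y$ is a union of sets $\im\sigma$, and the claim follows.
\end{proof}

\begin{coro}\label{coro:orbit}
In a sheaf on an open topological groupoid, the orbit of an open subset is a subsheaf.
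\end{coro}

\begin{proof}
The transporters are open by \ref{it:cts}, hence so are their images under $t$. By \ref{it:open} the orbit is open, and it is stable.
\end{proof}

\section{The proof of the classification theorem}\label{sec:proof}

\paragraph{From topologies to parameters.}
For this direction we take the fibres of the universal model.

\begin{prop}\label{prop:forward}
In Theorem~\ref{thm:main}, condition \ref{main:top} implies condition \ref{main:log}.
\end{prop}

\begin{proof}
Carry the universal model across the equivalence to a model $U$ in $\Sh(\X)$. Let $p(M)$ be the fibre of $U$ over $M$, and let $p(\alpha)$ be the action of $\alpha$. Formulae are interpreted fibre by fibre, so $p$ is a functor to $\Tmod$, and $\class{\vec x:\phi}$ is the underlying set of the interpretation of $\phi$ in $U$. In particular each $D_{\vec x}$ is a sheaf. By \ref{U1}, the pair $(\X,p)$ is conservative.

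Let $\K_A$ be the set of sections of the sheaf interpreting $A$, and put $a^M=a(M)$. This is an indexing, since every point lies on a section. The set $\class{\vec x,\vec a:\psi}$ is the preimage of the open set $\class{\vec x,\vec y:\psi}$ under the continuous map
\[
\langle\vec n,M\rangle\longmapsto\langle\vec n,\vec a(M),M\rangle,
\]
which is defined on an open subset of $D_{\vec x}$. It is therefore open. Its orbit is a subsheaf of $D_{\vec x}$ by Corollary~\ref{coro:orbit}, and so is a definable by \ref{U2}.
\end{proof}

\begin{rem}
One may ask that objects with the same image under $p$ receive the same indexing. The indexing just constructed has this property. Distinct fibres are disjoint, so they give equal models only when all their sorts are empty, and then no parameter is interpreted in either. The converse below does not need this requirement.
\end{rem}

\paragraph{From parameters to topologies.}
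For the rest of this section, fix a conservative pair $(\X,p)$ and an indexing that eliminates parameters.

The definables with parameters in $D_{\vec x}$ include $D_{\vec x}$ itself. They are closed under binary intersections, by concatenating the parameters and conjoining the formulae. We take them as a basis for a topology on $D_{\vec x}$. This includes the case $D_\emptyset=X_0$.

\begin{lem}\label{lem:objects}\leavevmode
\begin{enumerate}
\item\label{it:etale} Each $D_{\vec x}$ is \'etale over $X_0$, and $D_{\vec x,\vec y}\cong D_{\vec x}\times_{X_0}D_{\vec y}$.
\item\label{it:def} The orbit of an open subset of $D_{\vec x}$ is a definable, and so is open. In particular, the stable open subsets of $D_{\vec x}$ are exactly the definables.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:etale} The maps that forget variables, among them $D_{\vec x}\to X_0$, are continuous: the preimage of a basic open is defined by the same formula and parameters. A tuple of parameters $\vec a$ with the sorts of $\vec x$ gives a map $M\mapsto\langle\vec a^{\,M},M\rangle$ from the open set $\class{\emptyset,\vec a:\top}$ to $D_{\vec x}$. It is continuous, since the preimage of $\class{\vec x,\vec b:\psi}$ is $\class{\emptyset,\vec a\,\vec b:\psi}$. Its image is the basic open defined by $\vec x=\vec a$. These images cover $D_{\vec x}$, because every element is named by a parameter. Hence $D_{\vec x}$ is \'etale. The bijection $D_{\vec x,\vec y}\to D_{\vec x}\times_{X_0}D_{\vec y}$ is then a continuous map between \'etale spaces, and so a homeomorphism.

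\ref{it:def} The orbit of a basic open is a definable by hypothesis. Orbits commute with unions, and a union of definables is defined by a disjunction.
\end{proof}

\begin{lem}\label{lem:arrows}
The transporters of the spaces $D_{\vec x}$ form a basis for a topology on $X_1$. With it, $\X$ is an open topological groupoid and each $D_{\vec x}$ is a sheaf.
\end{lem}

\begin{proof}
A section of $D_\emptyset$ is the inclusion of an open subset of $X_0$, and $\tr{V}{V'}=s^{-1}(V)\cap t^{-1}(V')$ for two such subsets. In particular $X_1$ is a transporter. Sections can be paired by Lemma~\ref{lem:objects}\ref{it:etale}, and
\[
\tr{\sigma}{\tau}\cap\tr{\sigma'}{\tau'}=\tr{(\sigma,\sigma')}{(\tau,\tau')}.
\]
So the transporters form a basis, for which $s$ and $t$ are continuous. The preimages of $\tr{\sigma}{\tau}$ under inversion, the identity-assigning map and composition $(\alpha,\beta)\mapsto\beta\circ\alpha$ are, respectively, the open sets
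\[
\tr{\tau}{\sigma},\qquad
\{\,M\mid\sigma(M)=\tau(M)\,\},\qquad
\bigcup_\rho\ \tr{\sigma}{\rho}\times_{X_0}\tr{\rho}{\tau}.
\]
In the last, $\rho$ ranges over the sections of the same $D_{\vec x}$, and we use that one of them passes through $\alpha\cdot\sigma(s\alpha)$. Thus $\X$ is a topological groupoid.

The actions are continuous by Lemma~\ref{lem:transport}\ref{it:cts}. By Lemmas~\ref{lem:objects}\ref{it:def} and~\ref{lem:transport}\ref{it:open}, the map $t$ sends basic opens to opens.
\end{proof}

\paragraph{The equivalence.}
The definables are now objects of $\Sh(\X)$. We show that they generate this topos and that they form a copy of the syntactic site.

\begin{lem}\label{lem:generate}
Every point of a sheaf $Y$ on $\X$ lies in the image of a morphism from a definable. Hence the definables generate $\Sh(\X)$.
\end{lem}

\begin{proof}
Write the point as $f(M)$, for a section $f$ of $Y$. The transporter $\tr{f}{f}$ contains $\id_M$ and is open by Lemma~\ref{lem:transport}\ref{it:cts}. So there are sections $\sigma,\tau$ of some $D_{\vec x}$ with $\id_M\in\tr{\sigma}{\tau}\subseteq\tr{f}{f}$. Restricting $\sigma$ and $\tau$ to the open set on which they agree, we obtain
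\[
\id_M\in\tr{\sigma}{\sigma}\subseteq\tr{f}{f}.
\]
Applied to identity arrows, this gives $M\in\dom\sigma\subseteq\dom f$. Consider the orbit of the image of the section $(\sigma,f)$ of $D_{\vec x}\times_{X_0}Y$, namely
\[
R=\bigl\{\,\bigl(\alpha\cdot\sigma(s\alpha),\ \alpha\cdot f(s\alpha)\bigr)\bigm| s\alpha\in\dom\sigma\,\bigr\}.
\]
It is a subsheaf by Corollary~\ref{coro:orbit}. If $\alpha\cdot\sigma(s\alpha)=\beta\cdot\sigma(s\beta)$, then $\beta^{-1}\circ\alpha$ lies in $\tr{\sigma}{\sigma}\subseteq\tr{f}{f}$, and so $\alpha\cdot f(s\alpha)=\beta\cdot f(s\beta)$. The projection $R\to D_{\vec x}$ is therefore injective. By Lemma~\ref{lem:objects}\ref{it:def}, it identifies $R$ with a definable. The image of the other projection $R\to Y$ contains $f(M)$.
\end{proof}

\begin{prop}\label{prop:backward}
With these topologies, $\Sh(\X)\simeq\E_\T$.
\end{prop}

\begin{proof}
By soundness and conservativity, a sequent is provable in $\T$ exactly when it holds in every $M\in X_0$.

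Morphisms of sheaves $\class{\vec x:\phi}\to\class{\vec y:\psi}$ correspond to those subsheaves of $D_{\vec x,\vec y}$ that are graphs of functions from the first set to the second. By Lemma~\ref{lem:objects}\ref{it:def}, these are the definables $\class{\vec x,\vec y:\theta}$ for which the sequents \eqref{eq:functional} hold in every $M$, that is, are provable. Two formulae give the same graph exactly when they are provably equivalent, and graphs compose as relations. So $\form{x}{\phi}\mapsto\class{\vec x:\phi}$ extends to a full and faithful functor $\C_\T\to\Sh(\X)$.

A family of arrows in $\C_\T$ becomes jointly surjective exactly when \eqref{eq:cover} holds in every $M$, that is, exactly when it covers. The image of the functor generates by Lemma~\ref{lem:generate}. By Theorem~\ref{thm:giraud}, $\Sh(\X)$ is equivalent to the topos of sheaves on the syntactic site, which is $\E_\T$.
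\end{proof}

Lemma~\ref{lem:arrows} and Proposition~\ref{prop:backward} show that \ref{main:log} implies \ref{main:top}. With Proposition~\ref{prop:forward}, this proves Theorem~\ref{thm:main}.\qed

\section{Applications}\label{sec:app}

\subsection{The logical topologies}

Our topology on $X_0$ is, by definition, the logical topology of \cite{F,W}. The logical topology on $X_1$ has as a basis the transporters between tuples of parameters restricted to basic opens of $X_0$. Every section of $D_{\vec x}$ agrees locally with a tuple of parameters, so every transporter is a union of these, and the two topologies on $X_1$ coincide as well. The proof therefore also gives the following refinement.

\begin{coro}[cf.\ Corollaries 7.6 and 7.7 \cite{W}]\label{coro:logical}
A conservative pair $(\X,p)$, with an indexing that eliminates parameters, represents $\T$ when it is given the logical topologies of that indexing. Hence a groupoid that represents $\T$ for some topologies also does so for logical ones.
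\end{coro}

\begin{rem}
A separate statement, \cite[Corollary 3.9]{W}, asserts that $\X$ is a subgroupoid of $\Tmod$ when the representing topologies are $T_0$. We do not claim this, and it needs a further hypothesis. The connected Hausdorff group $\mathbb R$ acts continuously on a discrete set only trivially, so its topos of sheaves is $\sets$. It thus represents the empty theory over the empty signature, whose one model has no non-trivial automorphism. Theorem~\ref{thm:main} is unaffected, since $p$ need not be faithful.
\end{rem}

\subsection{The groupoid of all indexed models}

As in \cite[\S8.4]{W}, the classical representation theorem follows at once.

\begin{coro}[\cite{BM,F}]
Let $\K$ be an infinite set. Let $\X$ be the groupoid of all $\T$-models whose sorts are quotients of subsets of $\K$, with all isomorphisms between them. If these models are conservative, then $\X$ represents $\T$.
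\end{coro}

\begin{proof}
Use a separate copy of $\K$ as the parameters of each sort. Given a tuple of parameters $\vec a$, let $\chi(\vec y)$ be the conjunction of the equations $y_i=y_j$ for which $a_i=a_j$. We claim that
\[
\overline{\class{\vec x,\vec a:\psi}}=\class{\vec x:\exists\vec y\,(\psi\land\chi)}.
\]
The right side is stable and contains $\class{\vec x,\vec a:\psi}$, which gives one inclusion. For the other, suppose that $N\vDash\psi(\vec n,\vec b)\land\chi(\vec b)$. The assignment $a_i\mapsto b_i$ is well defined. As $\K$ is infinite, it extends to partial surjections from $\K$ onto the sorts of $N$. These present an object $M$ of $\X$ together with an isomorphism $\alpha\colon M\to N$ sending $\vec a^{\,M}$ to $\vec b$. Then $\langle\alpha^{-1}(\vec n),M\rangle\in\class{\vec x,\vec a:\psi}$, so $\langle\vec n,N\rangle$ lies in the orbit. Now apply Corollary~\ref{coro:logical}.
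\end{proof}

If $\E_\T$ has enough points, then some set of models is conservative, and the hypothesis holds for every sufficiently large $\K$.

\begin{thebibliography}{99}

\bibitem{AF} S.~Awodey and H.~Forssell, First-order logical duality, \emph{Ann. Pure Appl. Logic} 164 (2013), 319--348.

\bibitem{BM} C.~Butz and I.~Moerdijk, Representing topoi by topological groupoids, \emph{J. Pure Appl. Algebra} 130 (1998), 223--235.

\bibitem{Cgal} O.~Caramello, Topological Galois theory, \emph{Adv. Math.} 291 (2016), 646--695.

\bibitem{TST} O.~Caramello, \emph{Theories, Sites, Toposes}, Oxford University Press, 2018.

\bibitem{Chen0} R.~Chen, Borel functors, interpretations, and strong conceptual completeness for $\mathcal L_{\omega_1\omega}$, arXiv:1710.02246.

\bibitem{Chen} R.~Chen, \'Etale structures and the Joyal--Tierney representation theorem in countable model theory, arXiv:2310.11539.

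\bibitem{Fthesis} H.~Forssell, \emph{First-order logical duality}, PhD thesis, Carnegie Mellon University, 2008.

\bibitem{F} H.~Forssell, Topological representation of geometric theories, \emph{Math. Log. Q.} 58 (2012), 380--393. Section numbers refer to arXiv:1109.0699.

\bibitem{elephant} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem{JT} A.~Joyal and M.~Tierney, An extension of the Galois theory of Grothendieck, \emph{Mem. Amer. Math. Soc.} 51 (1984), no.~309.

\bibitem{SGL} S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{M} I.~Moerdijk, The classifying topos of a continuous groupoid.~I, \emph{Trans. Amer. Math. Soc.} 310 (1988), 629--668.

\bibitem{W} J.~L.~Wrigley, On topological groupoids that represent theories, arXiv:2306.16331.

\end{thebibliography}

\end{document}
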